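\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\hR{\widehat{R}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\GL{\operatorname{GL}}
\newcommand\im{\operatorname{im}}
\newcommand\rel{\operatorname{rel}}
\newcommand\Alt{\operatorname{Alt}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Taylor coefficients and elliptic algebras]{Taylor coefficients of R-matrices and the Hilbert series of Feigin and Odesskii's elliptic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

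\begin{abstract}
Chirvasitu, Kanda and Smith proved that the elliptic algebra $Q_{n,k}(E,\tau)$ has Hilbert series $(1-t)^{-n}$, and is Koszul, whenever $\tau$ is not a torsion point. We give a short, self-contained proof. We perturb the spectral parameters in the product of R-matrices attached to the longest permutation, multiply that product by its inverse, and read off one Taylor coefficient. This writes the identity operator on $V^{\otimes d}$ as a sum of operators adapted to the defining relations. The Hilbert series is then given by a trace, and Koszulity is a formal consequence. A further short argument shows that $Q_{n,k}(E,\tau)$ is Artin-Schelter regular for every non-torsion $\tau$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The elliptic algebras have the Hilbert series of a polynomial ring}

Feigin and Odesskii \cite{OF89} introduced a family of quadratic algebras $Q_{n,k}(E,\tau)$ on $n$ generators. The purpose of this paper is to give a simple proof of the following theorem of Chirvasitu, Kanda and Smith \cite{CKS}. The algebras are defined below.

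\begin{theorem}[Theorems \ref{thm.dim} and \ref{thm.koszul}]\label{thm.main}
If $\tau\in(\bC-\bigcup_{m\ge1}\frac1m\Lambda)\cup\frac1n\Lambda$, then $Q_{n,k}(E,\tau)$ has Hilbert series $(1-t)^{-n}$ and is a Koszul algebra.
\end{theorem}

We also recover their results on the quadratic dual and on regularity.

\begin{theorem}[Theorem \ref{thm.frob}]\label{thm.intro.dual}
If $\tau\in(\bC-\bigcup_{m=1}^{n+1}\frac1{mn}\Lambda)\cup\frac1n\Lambda$, then the quadratic dual $Q_{n,k}(E,\tau)^!$ is a Frobenius algebra with Hilbert series $(1+t)^n$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm.reg}]\label{thm.intro.reg}
For every $\tau$ as in Theorem \ref{thm.main}, $Q_{n,k}(E,\tau)$ is Artin-Schelter regular of global dimension $n$.
\end{theorem}

These two statements are a little stronger than those in \cite{CKS}, where the Frobenius property is obtained outside an unspecified finite subset of $E$, and regularity outside an unspecified countable set.

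Throughout, $n>k\ge1$ are coprime integers, $\Lambda=\bZ+\bZ\eta$ with $\operatorname{Im}\eta>0$, and $E=\bC/\Lambda$. The vector space $V$ has basis $x_i$, $i\in\bZ_n$, and $\theta_\alpha$, $\alpha\in\bZ_n$, are the theta functions recalled in \S\ref{ssec.theta}. By definition,
\[
Q\;=\;Q_{n,k}(E,\tau)\;:=\;TV/(\rel(\tau)),
\]
where, for $\tau\notin\frac1n\Lambda$, the subspace $\rel(\tau)\subseteq V^{\otimes2}$ is spanned by the tensors
\[
r_{ij}(\tau)\;:=\;\sum_{s\in\bZ_n}\frac{\theta_{j-i+(k-1)s}(0)}{\theta_{j-i-s}(-\tau)\,\theta_{ks}(\tau)}\;x_{j-s}\otimes x_{i+s},\qquad i,j\in\bZ_n.
\]
For $\zeta\in\frac1n\Lambda$, $\rel(\zeta)$ is spanned by the limits $\lim_{\epsilon\to0}\epsilon\,r_{ij}(\zeta+\epsilon)$, which exist by Lemmas \ref{lem.rescaled} and \ref{lem.twist}. This agrees with \cite[\S5.4]{CKS}, where the poles of the $r_{ij}$ are cleared by a scalar function with simple zeros on $\frac1n\Lambda$.

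\subsection{Methods}

Let $W_i\subseteq V^{\otimes d}$, $1\le i\le d-1$, be the subspace obtained by placing $\rel(\tau)$ in positions $i$ and $i+1$. The Yang-Baxter equation provides two operators $F(y)$ and $G(y)$ on $V^{\otimes d}$, holomorphic in $y=(y_1,\ldots,y_{d-1})$ near $0$, such that
\[
G(y)F(y)\;=\;y_1\cdots y_{d-1}\cdot I.
\]
On the hyperplane $y_i=0$, the operator $F$ annihilates $W_i$ and the image of $G$ lies in $W_i$. Taking the coefficient of $y_1\cdots y_{d-1}$ writes $I$ as a sum of operators, each of which either annihilates $W_i$ or has image in $W_i$, for every $i$. One summand is a projection with kernel $\sum_iW_i$. Its trace is $\dim Q_d$ and is continuous in $\tau$, so it can be computed at $\tau=0$. The same sum shows that the $W_i$ generate a distributive lattice, which is Koszulity.

The strategy of using an R-matrix and comparing with $\tau=0$ is that of \cite{CKS}, and $F(0)$ is, up to a scalar, the operator $F_d(-\tau)$ used there. In that paper the dimensions are found by induction on $d$, by locating all the zeros of several determinants of theta operators, and a second such induction is needed for Koszulity. The coefficient extraction replaces both inductions and all the determinants. Other sources are discussed in \S\ref{ssec.remarks}.

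No result of \cite{CKS} is used. The Hilbert series is derived from elementary properties of elliptic and theta functions and the word property of the symmetric group. For Koszulity and regularity we add one standard criterion each.

\subsection{Contents of this paper}

Section \ref{se.prelim} fixes notation. Section \ref{se.R} proves unitarity and the Yang-Baxter equation by Liouville's theorem. The decomposition of the identity is constructed in Section \ref{se.dec}, and Theorem \ref{thm.main} is deduced from it in Section \ref{se.hilb}. Section \ref{se.reg}, which is not needed for Theorem \ref{thm.main}, proves Theorems \ref{thm.intro.dual} and \ref{thm.intro.reg}.

\section{Preliminaries}\label{se.prelim}

\subsection{Notation for operators and subspaces}

We write $e(z)=e^{2\pi iz}$. The identity operator on any space is $I$, and $P$ is the flip on $V^{\otimes2}$. For $g\in\End(V)$ and $B\in\End(V^{\otimes2})$, the operators $g_i$ and $B_{i,i+1}$ on $V^{\otimes d}$ act in the indicated positions. We put
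\[
W_i\;=\;W_i(\tau)\;:=\;V^{\otimes(i-1)}\otimes\rel(\tau)\otimes V^{\otimes(d-i-1)}
\qquad\text{and}\qquad
A^d\;:=\;\bigcap_{i=1}^{d-1}W_i,
\]
with $A^0=\bC$ and $A^1=V$. Then $Q_d=V^{\otimes d}/\sum_iW_i$, and the degree-$d$ component of $Q^!=TV^*/(\rel(\tau)^\perp)$ is $(A^d)^*$.

\subsection{Theta functions}\label{ssec.theta}

Let $\theta(z)=\sum_{m\in\bZ}(-1)^me\big(mz+\frac12m(m-1)\eta\big)$ and
\[
\theta_\alpha(z)\;:=\;e\Big(\alpha z+\tfrac{\alpha}{2n}+\tfrac{\alpha(\alpha-n)}{2n}\eta\Big)\prod_{m=0}^{n-1}\theta\big(z+\tfrac mn+\tfrac\alpha n\eta\big).
\]
We need the following standard facts \cite[\S2.2]{CKS1}. The function $\theta_\alpha$ depends only on $\alpha$ modulo $n$. Its zeros are simple and form the coset $-\frac\alpha n\eta+L$ of the lattice $L:=\frac1n\bZ+\bZ\eta$. Finally,
\begin{gather*}
\theta_\alpha(z+\tfrac1n)=e(\tfrac\alpha n)\theta_\alpha(z),\qquad
\theta_\alpha(z+\tfrac\eta n)=C\,e(-z)\theta_{\alpha+1}(z),\\
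\theta_\alpha(z+\eta)=-e(-nz)\theta_\alpha(z),
\end{gather*}
where $C\neq0$ is independent of $\alpha$ and $z$.

For $a,b\in\bZ_n$ define
\[
\phi_{a,b}(z,w)\;:=\;\frac{\theta_0'(0)\,\theta_{a+b}(z+w)}{\theta_a(z)\,\theta_b(w)}.
\]
Then $\phi_{a,b}(z,w)=\phi_{b,a}(w,z)$, and
\begin{equation}\label{eq.phi}
\phi_{a,b}(z+\tfrac1n,w)=e(\tfrac bn)\,\phi_{a,b}(z,w),\qquad
\phi_{a,b}(z+\tfrac\eta n,w)=e(-w)\,\phi_{a+1,b}(z,w).
\end{equation}
At $z=0$ the function $\phi_{a,b}$ is regular if $a\ne0$, and has a simple pole with residue $1$ if $a=0$.

The next two lemmas are classical. We write $\wp_L$ and $\wp$ for the Weierstrass functions of $L$ and $\frac1n\Lambda$, respectively.

\begin{lemma}\label{lem.wp}
$\phi_{a,b}(z,w)\,\phi_{-a,b}(-z,w)=\wp_L(w+\frac bn\eta)-\wp_L(z+\frac an\eta)$.
\end{lemma}

\begin{proof}
By \eqref{eq.phi}, adding $\frac\eta n$ to $z$ (resp., $w$) in the left-hand side has the same effect as adding $1$ to $a$ (resp., $b$). So we may assume $a=b=0$. For fixed $w\notin L$, the left-hand side is then an even $L$-periodic function of $z$ with poles only on $L$. It has leading term $-z^{-2}$ at $0$ and vanishes at $z=w$. These properties characterize $\wp_L(w)-\wp_L(z)$.
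\end{proof}

\begin{lemma}\label{lem.liouville}
Let $f$ be an entire vector-valued function with $f(z+1)=f(z)$ and $f(z+\eta)=e(\lambda)f(z)$. If $\lambda\notin\Lambda$, then $f=0$.
\end{lemma}

\begin{proof}
If $f=\sum_mf_m\,e(mz)$, then $(e(m\eta)-e(\lambda))f_m=0$ for all $m\in\bZ$.
\end{proof}

\section{An elliptic solution to the Yang-Baxter equation}\label{se.R}

For $\tau\notin\frac1n\Lambda$ define $R(z)=R_\tau(z)\in\End(V^{\otimes2})$ by
\[
R(z)(x_i\otimes x_j)\;:=\;\sum_{s\in\bZ_n}\phi_{j-i-s,\,ks}(z,\tau)\;x_{j-s}\otimes x_{i+s}.
\]
The poles of $R(z)$ are simple and lie in $\frac1n\Lambda$, and its residue at $0$ is $I$. Also,
\begin{equation}\label{eq.rel}
R_\tau(-\tau)(x_i\otimes x_j)\;=\;\theta_0'(0)\,r_{ij}(\tau).
\end{equation}
This is a form of Belavin's R-matrix \cite{Bel}; the operator in \cite{CKS} is a scalar function times $R(-z)$. The results in this section are known \cite{Che82,CC,Tra,CKS1,CKS}, and comparing residues is a standard way to obtain them. We give complete proofs.

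\subsection{Transformation properties}

Define $S,T\in\GL(V)$ by $Sx_i=e(\frac in)x_i$ and $Tx_i=x_{i+1}$. They commute up to a scalar, $S^n=T^n=I$, and they generate the algebra $\End(V)$. Choose $k'$ with $kk'\equiv1\pmod n$.

\begin{lemma}\label{lem.transf}
Let $\zeta=\frac an+\frac bn\eta$ with $a,b\in\bZ$, and put $g=T^bS^{ka}$ and $h=T^{k'b}S^a$. Then $R(z)$ commutes with $g_1g_2$, and
\begin{align}
R_\tau(z+\zeta)&\;=\;e(-b\tau)\,g_1^{-1}R_\tau(z)\,g_2\;=\;e(-b\tau)\,g_2\,R_\tau(z)\,g_1^{-1},\label{eq.shiftz}\\
R_{\tau+\zeta}(z)&\;=\;e(-bz)\,h_1R_\tau(z)\,h_1^{-1}.\label{eq.shifttau}
\end{align}
\end{lemma}

\begin{proof}
Since $R(z)$ preserves $i+j$ and its coefficients depend only on $j-i$ and $s$, it commutes with $S\otimes S$ and $T\otimes T$. Hence the two expressions on the right of \eqref{eq.shiftz} are equal. It remains to check the formulas for $\zeta=\frac1n$ and $\zeta=\frac\eta n$. By \eqref{eq.phi}, the coefficient $\phi_{j-i-s,ks}$ changes as follows.
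\begin{itemize}
\item Adding $\frac1n$ to $z$ multiplies it by $e(\frac{ks}n)$. Adding $\frac\eta n$ to $z$ turns it into $e(-\tau)\phi_{j+1-i-s,ks}$. This gives the first equality in \eqref{eq.shiftz}.
\item Adding $\frac1n$ to $\tau$ multiplies it by $e(\frac{j-s-i}n)$. Adding $\frac\eta n$ to $\tau$ turns it into $e(-z)\phi_{j-i'-s',ks'}$, where $i'=i-k'$ and $s'=s+k'$. This gives \eqref{eq.shifttau}.\qedhere
\end{itemize}
\end{proof}

\subsection{Unitarity and the Yang-Baxter equation}

\begin{proposition}\label{prop.ybe}
For all $\tau\notin\frac1n\Lambda$,
\begin{align}
R(z)R(-z)&\;=\;\big(\wp(\tau)-\wp(z)\big)I,\label{eq.unit}\\
R(u)_{12}R(u+v)_{23}R(v)_{12}&\;=\;R(v)_{23}R(u+v)_{12}R(u)_{23}.\label{eq.ybe}
\end{align}
\end{proposition}

\begin{proof}
Let $U(z):=R(z)R(-z)+\wp(z)I$. Since $R(z)=z^{-1}I+R(0)^{\mathrm{reg}}+O(z)$ for a constant operator $R(0)^{\mathrm{reg}}$, the function $U$ is holomorphic at $0$. By \eqref{eq.shiftz}, $U(z+\zeta)=g_2U(z)g_2^{-1}$. Thus $U$ is entire and $\Lambda$-periodic, hence constant. It commutes with every $g_2$ and every $g_1g_2$, and the $g$'s span $\End(V)$, so $U$ is a scalar. By Lemma \ref{lem.wp}, the coefficient of $x_0\otimes x_0$ in $R(\tau)R(-\tau)(x_0\otimes x_0)$ is
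\[
\sum_{s\in\bZ_n}\phi_{s,ks}(\tau,\tau)\,\phi_{-s,ks}(-\tau,\tau)\;=\;\sum_{s\in\bZ_n}\Big(\wp_L(\tau+\tfrac{ks}n\eta)-\wp_L(\tau+\tfrac sn\eta)\Big),
\]
which is $0$ because $k$ is a unit in $\bZ_n$. So $U=\wp(\tau)I$, and this is \eqref{eq.unit}.

Now fix $v\notin\frac1n\Lambda$ and let $D(u)$ be the left-hand side of \eqref{eq.ybe} minus the right-hand side. By \eqref{eq.shiftz},
\[
D(u+\zeta)\;=\;e(-2b\tau)\,g_1^{-1}D(u)\,g_3.
\]
Modulo $\frac1n\Lambda$, the only possible poles of $D$ are simple poles at $0$ and $-v$. The residues there are
\[
R(v)_{23}R(v)_{12}-R(v)_{23}R(v)_{12}\qquad\text{and}\qquad R(-v)_{12}R(v)_{12}-R(v)_{23}R(-v)_{23}.
\]
The first is zero, and so is the second by \eqref{eq.unit}. Thus $D$ is entire, with $D(u+1)=D(u)$ and $D(u+\eta)=e(-2n\tau)D(u)$. By Lemma \ref{lem.liouville}, $D=0$ if $2n\tau\notin\Lambda$. The remaining values of $\tau$ follow by continuity.
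\end{proof}

\subsection{The limit as $\tau\to0$}

To include $\tau=0$ in the family we rescale, setting
\[
\hR(u)=\hR_\tau(u):=\tau R_\tau(\tau u),\qquad c(u)=c_\tau(u):=\tau^2\big(\wp(\tau)-\wp(\tau u)\big).
\]
For $d\ge2$ let
\[
\Omega_d\;:=\;\{0\}\cup\{\tau\in\bC\mid m\tau\notin\tfrac1n\Lambda\text{ for }m=1,\ldots,d\}.
\]
This is the complement of a closed discrete set, so it is open and connected. It contains every non-torsion $\tau$.

\begin{lemma}\label{lem.rescaled}
The functions $\hR_\tau(u)$ and $c_\tau(u)$ are holomorphic in $(\tau,u)$ near $\Omega_d\times\{\pm1,\ldots,\pm(d-1)\}$, after extension to $\tau=0$ by $\hR_0(u)=u^{-1}I+P$ and $c_0(u)=1-u^{-2}$. For every $\tau\in\Omega_d$,
\begin{enumerate}
\item $\hR$ satisfies \eqref{eq.ybe}, and $\hR(u)\hR(-u)=c(u)I$;
\item $c$ has a simple zero at $1$ and does not vanish at $2,\ldots,d-1$;
\item $\rel(\tau)=\im\hR(-1)\subseteq\ker\hR(1)$.
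\end{enumerate}
In particular, $\rel(0)=\im(P-I)=\Alt^2V$.
\end{lemma}

\begin{proof}
Holomorphy is clear where $\tau\neq0$. Among the $\theta_\alpha$ only $\theta_0$ vanishes at $0$, and its zero is simple. So for $u\ne0$ the function $\tau\phi_{a,b}(\tau u,\tau)$ extends holomorphically to $\tau=0$, with value $u^{-1}\delta_{a,0}+\delta_{b,0}$. This gives $\hR_0$, and $\wp(z)=z^{-2}+O(z^2)$ gives $c_0$.

Part (1) follows from Proposition \ref{prop.ybe}, by continuity when $\tau=0$. Part (2) is clear when $\tau=0$. Otherwise it holds because $\wp'(\tau)=0$ only if $2\tau\in\frac1n\Lambda$, and $\wp(m\tau)=\wp(\tau)$ only if $m\tau\in\pm\tau+\frac1n\Lambda$. Part (3) follows from \eqref{eq.rel} and $\hR(1)\hR(-1)=c(1)I=0$.
\end{proof}

The other points of $\frac1n\Lambda$ differ from $0$ only by a twist.

\begin{lemma}\label{lem.twist}
Let $\zeta\in\frac1n\Lambda$. There is $\psi\in\GL(V)$ such that, for all $d$ and $i$, the automorphism $\psi^{d-1}\otimes\cdots\otimes\psi\otimes I$ of $V^{\otimes d}$ maps $W_i(0)$ onto $W_i(\zeta)$.
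\end{lemma}

\begin{proof}
By Lemma \ref{lem.transf},
\[
\epsilon\,R_{\zeta+\epsilon}(-\zeta-\epsilon)\;=\;e(b\zeta+2b\epsilon)\,h_1g_1\,\hR_\epsilon(-1)\,g_2^{-1}h_1^{-1}.
\]
Letting $\epsilon\to0$ gives $\rel(\zeta)=(\psi\otimes I)(\Alt^2V)$ with $\psi=hg$. This space equals $(\psi^{m+1}\otimes\psi^m)(\Alt^2V)$ for every $m$.
\end{proof}

\section{A decomposition of the identity operator on $V^{\otimes d}$}\label{se.dec}

In this section $d\ge2$ and $\tau\in\Omega_d$. The only facts about $\hR$ that we use are those in Lemma \ref{lem.rescaled}.

\subsection{The operator attached to the longest permutation}

Write variables $u_1,\ldots,u_d$ in a row, and reverse the row by a sequence of $\binom d2$ interchanges of neighbors. Such a sequence is a reduced word for the longest permutation. It interchanges each pair of variables exactly once, and we may choose it to begin with any given pair of neighbors. When $u_p$ in position $i$ is interchanged with $u_q$ in position $i+1$, apply the operator $\hR(u_q-u_p)_{i,i+1}$. Denote the composition of these operators, with the first one on the right, by
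\[
\Phi(u_1,\ldots,u_d)\;\in\;\End(V^{\otimes d}).
\]
For example,
\[
\Phi(u_1,u_2,u_3)\;=\;\hR(u_3-u_2)_{12}\,\hR(u_3-u_1)_{23}\,\hR(u_2-u_1)_{12}.
\]

The operator $\Phi$ does not depend on the chosen sequence. Indeed, any two reduced words for a permutation are connected by the moves $s_is_j=s_js_i$ for $|i-j|\ge2$, and $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$ \cite[Thm.~3.3.1]{BB}. A move of the first kind exchanges two commuting factors, and a move of the second kind is an instance of \eqref{eq.ybe}.

Running the sequence backwards and using $\hR(-u)\hR(u)=c(u)I$, we obtain
\begin{equation}\label{eq.inverse}
\Phi(u_d,\ldots,u_1)\,\Phi(u_1,\ldots,u_d)\;=\;\prod_{p<q}c(u_q-u_p)\cdot I.
\end{equation}

\subsection{The operators $\pi_J$}

\begin{proposition}\label{prop.key}
There are operators $\pi_J$ on $V^{\otimes d}$, indexed by the subsets $J\subseteq\{1,\ldots,d-1\}$ and holomorphic in $\tau\in\Omega_d$, such that
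\[
\sum_J\pi_J=I,\qquad\im\pi_J\subseteq W_i\ \text{ for }i\in J,\qquad\pi_J(W_i)=0\ \text{ for }i\notin J.
\]
\end{proposition}

\begin{proof}
Put $u_p:=p+y_1+\cdots+y_{p-1}$, so that $u_{i+1}-u_i=1+y_i$. Define
\begin{equation}\label{eq.FG}
F(y):=\Phi(u_1,\ldots,u_d),\qquad
G(y):=\frac{y_1\cdots y_{d-1}}{\prod_{p<q}c(u_q-u_p)}\;\Phi(u_d,\ldots,u_1).
\end{equation}
By Lemma \ref{lem.rescaled}(2), the scalar factor in $G$ is holomorphic and non-zero at $y=0$. Hence $F$ and $G$ are holomorphic in $(\tau,y)$ near $\Omega_d\times\{0\}$. By \eqref{eq.inverse},
\begin{equation}\label{eq.GF}
G(y)F(y)\;=\;y_1\cdots y_{d-1}\cdot I.
\end{equation}

Fix $i$. Compute $F$ from a sequence that begins by interchanging $u_i$ and $u_{i+1}$, and compute $G$ from the same sequence run backwards. This gives
\[
F(y)=F'(y)\,\hR(1+y_i)_{i,i+1}\qquad\text{and}\qquad G(y)=\hR(-1-y_i)_{i,i+1}\,G'(y),
\]
with $F'$ and $G'$ holomorphic near $y=0$. By Lemma \ref{lem.rescaled}(3), whenever $y_i=0$ the operator $F(y)$ annihilates $W_i$ and the image of $G(y)$ lies in $W_i$. Since $W_i$ does not depend on $y$, the same is true of the Taylor coefficients of $F$ and $G$ at all monomials that do not involve $y_i$.

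Let $F_J$ and $G_J$ be the coefficients of $\prod_{j\in J}y_j$ in $F$ and $G$, and put
\[
\pi_J\;:=\;G_{J^c}F_J,
\]
where $J^c$ is the complement of $J$. Comparing the coefficients of $y_1\cdots y_{d-1}$ in \eqref{eq.GF} gives $\sum_J\pi_J=I$. If $i\in J$, then $\im G_{J^c}\subseteq W_i$. If $i\notin J$, then $F_J(W_i)=0$.
\end{proof}

For example, when $d=2$ and $\tau=0$, the two operators are $\pi_\varnothing=\frac12(I+P)$ and $\pi_{\{1\}}=\frac12(I-P)$.

\section{The Hilbert series and Koszulity of $Q_{n,k}(E,\tau)$}\label{se.hilb}

\subsection{The Hilbert series}

\begin{theorem}\label{thm.dim}
If $d\ge2$ and $\tau\in\Omega_d\cup\frac1n\Lambda$, then
\[
\dim Q_d=\tbinom{n+d-1}{d}\qquad\text{and}\qquad\dim Q^!_d=\tbinom nd.
\]
In particular, $Q$ has Hilbert series $(1-t)^{-n}$ for every $\tau$ as in Theorem \ref{thm.main}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.twist} we may assume $\tau\in\Omega_d$. Let $\Sigma=\sum_iW_i$. The operator $\pi_\varnothing$ annihilates $\Sigma$, and the image of $I-\pi_\varnothing=\sum_{J\ne\varnothing}\pi_J$ lies in $\Sigma$. So $\pi_\varnothing$ is a projection with kernel $\Sigma$, and
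\[
\dim Q_d\;=\;\tr\pi_\varnothing.
\]
The trace is a continuous integer-valued function on the connected set $\Omega_d$, so it is constant. At $\tau=0$ the algebra $Q$ is the polynomial ring, so the constant is $\binom{n+d-1}d$.

Similarly, let $K=\{1,\ldots,d-1\}$. The image of $\pi_K$ lies in $A^d$ and every other $\pi_J$ annihilates $A^d$, so $\pi_K$ is a projection onto $A^d$. Hence $\dim Q^!_d=\tr\pi_K$ is constant on $\Omega_d$. At $\tau=0$ it equals $\dim\Alt^dV=\binom nd$.
\end{proof}

\subsection{Koszulity}

Backelin's criterion \cite[Ch.~2, Thm.~4.1]{PP} states that a quadratic algebra is Koszul if and only if, for every $d$, the subspaces $W_1,\ldots,W_{d-1}$ generate a distributive lattice under sum and intersection.

\begin{theorem}\label{thm.koszul}
For every $\tau$ as in Theorem \ref{thm.main}, $Q$ is a Koszul algebra.
\end{theorem}

\begin{proof}
Fix $d\ge2$. By Lemma \ref{lem.twist} we may assume $\tau\in\Omega_d$. Call a subspace $X\subseteq V^{\otimes d}$ \emph{adapted} if, for each $J$, either $\im\pi_J\subseteq X$ or $\pi_J(X)=0$. Each $W_i$ is adapted, and sums and intersections of adapted subspaces are adapted.

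Let $X,Y,Z$ be adapted and let $v\in(X+Y)\cap Z$. If $\pi_Jv\neq0$, then $\pi_J$ does not annihilate $Z$, nor does it annihilate both $X$ and $Y$. Thus $\pi_Jv$ lies in $X\cap Z$ or in $Y\cap Z$. It follows that $v=\sum_J\pi_Jv\in(X\cap Z)+(Y\cap Z)$, which is the distributive law.
\end{proof}

This completes the proof of Theorem \ref{thm.main}.

\subsection{Remarks}\label{ssec.remarks}

For $k=1$, the Hilbert series was determined by other methods, at torsion points as well, by Artin, Tate and Van den Bergh \cite{ATV} for $n=3$, by Smith and Stafford \cite{SS} for $n=4$, and by Tate and Van den Bergh \cite{TV} in general. Odesskii \cite{Ode} conjectured that it is $(1-t)^{-n}$ for all $k$ and all $\tau$. Like \cite{CKS}, this paper does not settle that conjecture. If $\tau$ has finite order $\ell>1$ modulo $\frac1n\Lambda$, Theorem \ref{thm.dim} covers only the degrees $d<\ell$.

The product $\Phi$ comes from the fusion procedure of Kulish, Reshetikhin and Sklyanin \cite{KRS} and Cherednik \cite{Che86}. Felder and Varchenko \cite{FV} studied images and kernels of such products for a dynamical elliptic R-matrix by comparison with the classical limit. The idea of letting each spectral parameter vary independently in a neighborhood of a special point is taken from Cherednik's work and from the Schur-Weyl duality functors of Kang, Kashiwara and Kim \cite{KKK}, which suggested our approach. For constant R-matrices of Hecke type, the Koszul and Frobenius properties go back to Gurevich \cite{Gur}; see Skryabin \cite{Skr} for an approach through distributive lattices. We have not found Proposition \ref{prop.key} in the literature.

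\section{Artin-Schelter regularity of $Q_{n,k}(E,\tau)$}\label{se.reg}

\subsection{The Frobenius property}

\begin{lemma}\label{lem.socle}
Let $\tau\in\Omega_{n+1}\cup\frac1n\Lambda$, $1\le p<n$, and $\beta\in(V^{\otimes p})^*$. If $(\beta\otimes I)(A^{p+1})=0$, then $\beta(A^p)=0$.
\end{lemma}

\begin{proof}
For $\tau=0$ this is a familiar property of alternating tensors. The case $\tau\in\frac1n\Lambda$ follows from it, because by Lemma \ref{lem.twist} the map $\Psi=\psi^p\otimes\cdots\otimes\psi$ sends $\Alt^pV$ onto $A^p$, and $\Psi\otimes I$ sends $\Alt^{p+1}V$ onto $A^{p+1}$. Assume from now on that $\tau\in\Omega_{n+1}-\{0\}$.

For $2\le d\le n$, the image of $G(0)$ lies in $A^d$, and $\pi_K=G(0)F_K$ is a projection onto $A^d$. So \eqref{eq.FG} gives $A^d=\im\Phi(d,d-1,\ldots,1)$. This also holds for $d=1$, where $\Phi=I$. Define
\[
M(z)\;:=\;R(z)_{p,p+1}\,R(z-\tau)_{p-1,p}\cdots R(z-(p-1)\tau)_{12}.
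\]
Let $z=(p-u)\tau$. Reversing the row $(u,p,\ldots,1)$ by moving $u$ last gives
\[
\Phi(u,p,\ldots,1)\;=\;\tau^pM(z)\,\big(I\otimes\Phi(p,\ldots,1)\big).
\]
Moving $u$ first shows that the same operator has $\Phi(p,\ldots,1)\otimes I$ as a left factor. Since $M(z)$ is invertible for generic $z$, and $u=p+1$ corresponds to $z=-\tau$, it follows that
\begin{equation}\label{eq.M}
M(z)(V\otimes A^p)=A^p\otimes V\ \text{ for generic }z,\qquad M(-\tau)(V\otimes A^p)=A^{p+1}.
\end{equation}

Let $f(z):V\otimes A^p\to V$ be the restriction of $(\beta\otimes I)M(z)$. By hypothesis $f(-\tau)=0$, and by \eqref{eq.shiftz},
\[
f(z+\zeta)\;=\;e(-pb\tau)\,g\,f(z)\,g_1^{-1}.
\]
Modulo $\frac1n\Lambda$, the possible poles of $f$ are simple poles at the distinct points $m\tau$, $0\le m\le p-1$. Suppose $m\ge1$ and put $j=p-m+1$. The residue of $M$ at $m\tau$ is obtained by evaluating at $z=m\tau$ and replacing the factor in positions $j-1,j$ by $I$. The factor $R(\tau)_{j,j+1}$ then commutes with all the factors to its right, and it annihilates $V\otimes A^p\subseteq W_j$. So $f$ has no pole at $m\tau$.

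The function $\Theta=\theta_0\cdots\theta_{n-1}$ has simple zeros exactly on $\frac1n\Lambda$. Hence
\[
\tilde f(z)\;:=\;f(z)\,\Theta(z)/\Theta(z+\tau)
\]
is entire, with $\tilde f(z+1)=\tilde f(z)$ and $\tilde f(z+\eta)=e\big(n(n-p)\tau\big)\tilde f(z)$. Since $(n-p)\tau\notin\frac1n\Lambda$, Lemma \ref{lem.liouville} gives $f=0$. Now $\beta(A^p)=0$ by \eqref{eq.M}.
\end{proof}

\begin{theorem}\label{thm.frob}
If $\tau\in\Omega_{n+1}\cup\frac1n\Lambda$, then $Q^!$ is a Frobenius algebra with Hilbert series $(1+t)^n$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.dim}, $\dim Q^!_d=\binom nd$ for $d\le n+1$. In particular $Q^!_{n+1}=0$, so all higher components vanish too. Lemma \ref{lem.socle} says that $\beta Q^!_1\ne0$ for every non-zero $\beta\in Q^!_p$ with $1\le p<n$, and this is obvious for $p=0$. Applying it repeatedly gives $\beta Q^!_{n-p}\neq0$. Thus the products $Q^!_p\times Q^!_{n-p}\to Q^!_n\cong\bC$ are non-degenerate pairings, and $Q^!$ is Frobenius.
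\end{proof}

\subsection{Regularity}

A connected graded algebra $B$ is \emph{Artin-Schelter regular} if it has finite global dimension, has polynomial growth, and is Gorenstein, meaning that $\bigoplus_i\Ext^i_B(\bC,B)$ is one-dimensional. A Koszul algebra of finite global dimension is Gorenstein if and only if its quadratic dual is Frobenius \cite[Prop.~5.10]{Smi}.

\begin{theorem}\label{thm.reg}
For every $\tau$ as in Theorem \ref{thm.main}, $Q$ is Artin-Schelter regular of global dimension $n$.
\end{theorem}

\begin{proof}
Since $Q$ is Koszul, its global dimension is the largest $d$ with $Q^!_d\ne0$, namely $n$. It has polynomial growth by Theorem \ref{thm.dim}, and it is Gorenstein by Theorem \ref{thm.frob}.
\end{proof}

\end{document}
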